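\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}

\title[Riesz transforms by harmonic replacement]{Riesz Transforms of Second Order Elliptic Operators on $L^p$ Spaces: A Proof by Harmonic Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CL=-\dive(A(x)\nabla)$ be a real symmetric elliptic operator on $\R^n$, or on a bounded Lipschitz domain with zero Dirichlet data. Shen proved that for $p>2$ the $L^p$ boundedness of $\nabla\CL^{-1/2}$ is equivalent to a reverse H\"older inequality for gradients of solutions, and also to a family of weighted $L^2$ bounds. We give a short proof of these equivalences. The $L^p$ bounds and the weighted bounds follow from one inequality, which is obtained from an energy estimate and a telescoping sum. We need no estimate for the kernel of the Riesz transform or for the gradient of the heat kernel.
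\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be either $\R^n$ or a bounded Lipschitz domain in $\R^n$, $n\ge2$, and let
\begin{equation}\label{L}
\CL=-\dive\big(A(x)\nabla\big)\qquad\text{in }\Omega,
\end{equation}
with zero Dirichlet data when $\Omega$ is bounded. The matrix $A$ is real, symmetric and measurable, and for some $\mu>0$,
\begin{equation}\label{ell}
\mu|\xi|^2\le A(x)\xi\cdot\xi\le\mu^{-1}|\xi|^2,\qquad x,\xi\in\R^n.
\end{equation}
The Riesz transform $T=\nabla\CL^{-1/2}$ is always bounded on $L^p(\Omega)$ for $1<p\le2$ \cite{CD,DM}, but it can be unbounded for any prescribed $p>2$ \cite{AT1}. Shen \cite{Shen} showed that the question is decided by a local inequality for solutions of $\CL v=0$. The aim of this paper is a short proof of his characterization, Theorems A and B below.

We write $\av{h}{t,E}=\big(|E|^{-1}\int_E|h|^t\,dx\big)^{1/t}$ and $M_th(x)=\sup_{Q\ni x}\av{h}{t,Q}$, where $Q$ runs over cubes, and $M=M_1$. Functions on $\Omega$ are extended by zero.

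\begin{thmA}[Shen]
Let $\Omega=\R^n$ and $2<p<\infty$. The following three conditions are equivalent.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, whenever $B$ is a ball and $v\in H^1_{\rm loc}(3B)$ solves $\CL v=0$ in $3B$,
\begin{equation}\label{iA}
\av{\nabla v}{p,B}\le C\av{\nabla v}{2,2B}.
\end{equation}
\item[(ii)] For some $\varepsilon>0$, $T$ is bounded on $L^t(\Omega)$ for all $1<t<p+\varepsilon$.
\item[(iii)] For some $\delta>0$, $T$ is bounded on $L^2(\Omega,dx/\omega)$ for all $\omega\in A_\sigma(\R^n)$, where $\sigma=2(1-\frac1p)+\delta$, with a norm controlled by the $A_\sigma$ bound of $\omega$.
\end{enumerate}
They are also equivalent to the boundedness of $T$ on $L^p(\Omega)$. The exponents $t\in(1,\infty)$ for which $T$ is bounded on $L^t(\Omega)$ form an interval $(1,p_0)$ with $2<p_0\le\infty$.
\end{thmA}

The difficulty lies in passing from (i) to (ii) and (iii). In \cite{Shen} these are separate arguments. For (ii), a good-$\lambda$ theorem is applied to $\nabla\CL^{-1}\dive$, and the result is transferred to $T$ by the reverse inequality $\|\CL^{1/2}u\|_t\le C\|\nabla u\|_t$, $1<t<2$, of Auscher and Tchamitchian \cite{AT1,AT2}. For (iii), size and regularity estimates in $L^p$ are proved for the gradient of the resolvent kernel. They are integrated to give estimates for the kernel of $T$, and then combined with (ii) and a weighted inequality for the sharp function.

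We replace all of this by one inequality. If (i) holds, then for some $q>p$ and every $1<s\le2$,
\begin{equation}\label{main}
\int_\Omega|Tf|\,|g|\,dx\le C_s\int_{\R^n}M_sf\,M_{q'}g\,dx .
\end{equation}
Both (ii) and (iii) follow from \eqref{main} by H\"older's inequality. There are two steps in the proof of \eqref{main}. The first is that on each cube $Tf$ differs from the gradient of a solution by at most $CM_sf$ in the mean (Lemma \ref{approx}). This is an energy estimate in which $\CL^{1/2}$ falls on the test function, so that only the size of the heat kernel matters. The second is to telescope these approximations along the level sets of $M_{q'}g$ (Theorem \ref{real}). The difference of two approximations is again the gradient of a solution, and (i) is applied to this difference.

The boundary plays no part in either step, and the same proof gives the next theorem.

\begin{thmB}[Shen]
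Let $\Omega$ be a bounded Lipschitz domain. All assertions of Theorem A remain true when condition {\rm(i)} is read as follows.
\begin{enumerate}
\item[(i)] There are constants $C$, $r_0>0$ and $\alpha_2>\alpha_1>1$ with this property. Let $B=B(x_0,r)$, where $r<r_0$ and either $\alpha_2B\subset\Omega$ or $x_0\in\partial\Omega$. If $\CL v=0$ in $\Omega\cap\alpha_2B$ and $v=0$ on $\partial\Omega\cap\alpha_2B$, then
\begin{equation}\label{iB}
\av{\nabla v}{p,B}\le C\av{\nabla v}{2,\alpha_1B}.
\end{equation}
\end{enumerate}
\end{thmB}

\begin{remark}
Later proofs and extensions mostly take one of two routes. The factorization through $\nabla\CL^{-1}\dive$ and the reverse inequality is used in \cite{AC,JL,He}. Alternatively, one deduces $L^p$ bounds for $\sqrt t\,\nabla e^{-t\CL}$ from (i), as in \cite{CJKS}, and applies the theorem of Auscher, Coulhon, Duong and Hofmann \cite{ACDH}. Weighted bounds then come from a further good-$\lambda$ or sparse argument \cite{AM,BFP}. Recently the range $p\le2$ has been treated by an obstacle problem \cite{OSS,CJLL,Ou}. For $p>2$, Chen, Duong, Li and Yan \cite{CDLY} work on general manifolds under a pointwise gradient bound for the semigroup. That hypothesis yields every $p<\infty$, so it does not cover the case $p_0<\infty$.
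\end{remark}

\begin{remark}
Several ideas in our proof come from earlier work. Local comparison with solutions is the method of Caffarelli and Peral \cite{CP}, on which \cite{Shen} also rests. Bernicot and Frey \cite{BF} used harmonic replacement for Riesz transforms, with the error measured by $\CL u$ and with a gradient bound for the semigroup as an additional hypothesis. Here the error is measured by $\CL^{1/2}u$. The closest relative of Theorem \ref{real} that we know is the sparse bound of Saari, Wang and Wei \cite{SWW} for $\CL u=\dive F$. They too apply the reverse H\"older inequality to differences of local solutions, paired with a dual function, and they select cubes by the size of the gradient. We select cubes by the dual function alone, following the scheme of the atomic decomposition of Hardy spaces \cite[Chapter III]{Stein}. The resulting inequality has the form of the duality inequalities for sharp functions in \cite[Chapter IV]{Stein} and \cite{Le}, with gradients of solutions in place of constants.
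\end{remark}

\begin{remark}
We quote four standard results, (F1)--(F4) below. None of them involves condition (i), and all of them are also used in \cite{Shen}. The only one that concerns $T$ is its boundedness for $1<p\le2$. Shen applies Theorem B to $VMO$ coefficients by verifying (i) with a perturbation argument. That verification is independent of how Theorem B is proved, and we do not repeat it.
\end{remark}

In Section 2 we improve condition (i) and show that it is necessary. Section 3 contains the proof of \eqref{main} and of Theorems A and B. The real variable theorem used there is proved in Section 4.

\section{Some Preliminaries}

Cubes are open, with sides parallel to the axes; $\ell(Q)$ is the side length and $\lambda Q$ the concentric dilate. It suffices to consider real functions. Bounds for $T$ are proved for $f\in L^2(\Omega)$ and extend by density. We regard (i) of Theorem A as the case $\partial\Omega=\emptyset$, $r_0=\infty$, $\alpha_1=2$, $\alpha_2=3$ of (i) of Theorem B.

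Put $\CE(u,\varphi)=\int A\nabla u\cdot\nabla\varphi\,dx$. The space $H^1_0(\Omega)$ consists of the functions in $H^1(\R^n)$ that vanish a.e.\ outside $\Omega$. For an open set $D\subset\R^n$, we call $v\in H^1_{\rm loc}(D)$ a \emph{solution in $D$} if $v=0$ a.e.\ on $D\setminus\Omega$ and $\CE(v,\varphi)=0$ for all $\varphi\in C_c^\infty(D\cap\Omega)$. Thus the boundary condition is part of the definition.

The domain of $\CL^{1/2}$ is $H^1_0(\Omega)$, and $\CE(u,\varphi)=(\CL^{1/2}u,\CL^{1/2}\varphi)$ there. Since $\CL$ is injective, $\CL^{1/2}$ has dense range, and $T$ is the bounded operator on $L^2$ determined by $T\CL^{1/2}u=\nabla u$. By density and Poincar\'e's inequality, for each $f\in L^2(\Omega)$ there is $u\in H^1_{\rm loc}(\R^n)$, vanishing outside $\Omega$, with
\begin{equation}\label{weak}
Tf=\nabla u,\qquad \CE(u,\varphi)=(f,\CL^{1/2}\varphi)\quad\text{for all }\varphi\in H^1_0(\Omega).
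\end{equation}

These are the results we quote.
\begin{enumerate}
\item[(F1)] The kernel of $e^{-t\CL}$ is bounded by $Ct^{-n/2}e^{-c|x-y|^2/t}$ \cite[Chapter 3]{Da}.
\item[(F2)] $T$ is bounded on $L^s(\Omega)$ for $1<s\le2$ \cite{CD,DM}.
\item[(F3)] (Gehring's lemma \cite[pp.~122--123]{Gi}.) Let $1\le s<p$, let $D$ be a cube, and let $h\in L^p_{\rm loc}(D)$ satisfy $\av{h}{p,Q}\le N\av{h}{s,2Q}$ whenever $2Q\subset D$. Then $\av{h}{q,Q}\le C\av{h}{s,\frac32Q}$ for the same cubes, where $q>p$ and $C$ depend only on $n,s,p,N$. (The dilation factors in the usual statement are changed to these by subdividing $Q$.)
\item[(F4)] (Weights \cite[Chapter 7]{Du}.) Let $1<t<\infty$. If $\omega\in A_t$, then $M$ is bounded on $L^t(\omega\,dx)$, and $\omega\in A_{t-\varepsilon}$ for some $\varepsilon>0$. The classes $A_t$ increase with $t$, and $\omega\in A_t$ if and only if $\omega^{1-t'}\in A_{t'}$. If $0<\theta<1$ and $0<Mh<\infty$ a.e., then $(Mh)^\theta\in A_1$, with a bound depending only on $n$ and $\theta$. All constants depend on $\omega$ only through its $A_t$ bound.
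\end{enumerate}

We first put (i) in a more convenient form. The lemma is standard; its first assertion is Meyers' estimate \cite{Me}, and the last step of the proof is the argument of \cite{IN}.

\begin{lemma}\label{rh}
There is $q>2$ such that
\begin{equation}\label{RH}
\av{\nabla v}{q,Q}\le C\av{\nabla v}{1,2Q}
\end{equation}
for every cube $Q\subset\R^n$ and every solution $v\in H^1(2Q)$ in $2Q$. If condition {\rm(i)} holds for some $p>2$, then \eqref{RH} holds with some $q>p$.
\end{lemma}

\begin{proof}
We start from the inequality
\begin{equation}\label{start}
\av{\nabla v}{p,B}\le C\av{\nabla v}{s,\alpha_1B}
\end{equation}
for the balls and solutions described in (i). For the second assertion this is the hypothesis, with $s=2$. For the first, it holds with $p=2$ and $s=\frac{2n}{n+2}$ by the Caccioppoli and Sobolev--Poincar\'e inequalities. (If $B$ is a small ball centered on $\partial\Omega$, then $v$ vanishes on a fixed fraction of $\alpha_1B$.) In both cases we prove \eqref{RH} for some $q>p$.

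Let $v$ be a solution in $2Q$ and $h=|\nabla v|$. We claim that $\av{h}{p,Q}\le C\av{h}{s,2Q}$. We may assume that $Q$ meets $\Omega$. If $\ell(Q)>2\diam\Omega$, then $\overline\Omega\subset2Q$, so $v\in H^1_0(\Omega)$ and $v=0$. Otherwise cover $Q\cap\Omega$ by a bounded number of balls $B(x,\rho)$ with $x\in Q\cap\Omega$ and $\rho=c\,\ell(Q)$. If $B(x,\alpha_2\rho)\not\subset\Omega$, replace $B(x,\rho)$ by a ball of radius $(\alpha_2+1)\rho$ that contains it and is centered on $\partial\Omega$. For small $c$, each of the resulting balls $B$ has radius less than $r_0$ and satisfies $\overline{\alpha_2B}\subset2Q$. Summing \eqref{start} over them proves the claim.

Now fix $Q_0$ and a solution $v\in H^1(2Q_0)$ in $2Q_0$. Call $Q$ admissible if $2Q\subset2Q_0$. The claim and (F3) give $q>p$ such that $\av{h}{q,Q}\le C\av{h}{2,\frac32Q}$ for all admissible $Q$. In particular, the supremum $K$ of $|Q|\av{h}{q,Q}$ over admissible cubes is finite. If $Q$ is admissible, then $\frac32Q$ splits into $6^n$ admissible cubes of side $\ell(Q)/4$, and so $|Q|\av{h}{q,\frac32Q}\le CK$. With $\frac12=\frac\theta q+1-\theta$, H\"older's inequality gives
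\[
|Q|\av{h}{q,Q}\le C|Q|\,\av{h}{q,\frac32Q}^{\theta}\,\av{h}{1,\frac32Q}^{1-\theta}
\le CK^\theta\Big(\int_{2Q_0}h\,dx\Big)^{1-\theta}.
\]
Hence $K\le C\int_{2Q_0}h\,dx$, which contains \eqref{RH} for $Q_0$.
\end{proof}

The next two lemmas show that (i) is necessary. The first is the usual extrapolation argument; see \cite[Chapter 7]{Du}.

\begin{lemma}\label{extrap}
Condition {\rm(iii)} implies that $T$ is bounded on $L^p(\Omega)$.
\end{lemma}

\begin{proof}
Let $t=(p/2)'$, so that $\sigma=1+\frac1t+\delta$. Choose $1<\rho<t$ with $\rho(\sigma-1)>1$. Given $h\ge0$ with $\|h\|_t=1$, put $W=M_\rho h$. Then $h\le W$ and $\|W\|_t\le C$. By (F4), $W^{1/(\sigma-1)}\in A_1\subset A_{\sigma'}$, and therefore $1/W\in A_\sigma$, with a bound independent of $h$. Thus
\[
\int|Tf|^2h\,dx\le\int|Tf|^2W\,dx\le C\int|f|^2W\,dx\le C\|f\|_p^2 .
\]
Take the supremum over $h$.
\end{proof}

\begin{lemma}\label{nec}
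If $T$ is bounded on $L^p(\Omega)$, where $p>2$, then {\rm(i)} holds with $\alpha_1=2$ and $\alpha_2=3$.
\end{lemma}

\begin{proof}
Let $B=B(x_0,r)$ be as in (i), let $v$ be a solution in $3B$, and let $S$ be the shell $\{\frac32r<|x-x_0|<2r\}$. Let $g$ be a bounded vector field that vanishes outside $B\cap\Omega$. Write $TT^*g=\nabla z$ as in \eqref{weak}. Then
\begin{equation}\label{z}
\CE(z,\varphi)=(T^*g,\CL^{1/2}\varphi)=(g,\nabla\varphi)\quad\text{for all }\varphi\in H^1_0(\Omega),
\end{equation}
so $z$ is a solution in $\R^n\setminus\overline B$. On $L^{p'}$ the operator $T^*$ is bounded by hypothesis and $T$ is bounded by (F2). Hence $\|\nabla z\|_{p'}\le C\|g\|_{p'}$. Cover $S$ by a bounded number of cubes of side $cr$ whose doubles miss $\overline B$. The first assertion of Lemma \ref{rh} and H\"older's inequality give
\begin{equation}\label{zS}
\|\nabla z\|_{L^2(S)}\le Cr^{\frac n2-\frac n{p'}}\|\nabla z\|_{p'}\le Cr^{\frac np-\frac n2}\|g\|_{p'}.
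\end{equation}

If $3B\subset\Omega$, subtract from $v$ and $z$ their means over $S$. If $x_0\in\partial\Omega$ and $r_0$ is small, both functions vanish on a fixed fraction of $S$, by the exterior cone condition. In either case $v$ and $z$ satisfy Poincar\'e's inequality on $S$ with constant $Cr$. Take $\eta\in C_c^\infty(2B)$ with $\eta=1$ on $\frac32B$ and $|\nabla\eta|\le C/r$. By \eqref{z}, the equation for $v$, and the symmetry of $A$,
\[
(g,\nabla v)=\CE(z,\eta v)-\CE(v,\eta z)=\int_SA\nabla\eta\cdot(v\nabla z-z\nabla v)\,dx .
\]
The right side is at most $C\|\nabla v\|_{L^2(S)}\|\nabla z\|_{L^2(S)}$ in absolute value. By \eqref{zS} and duality, $\|\nabla v\|_{L^p(B)}\le Cr^{\frac np-\frac n2}\|\nabla v\|_{L^2(2B)}$.
\end{proof}

\section{Proof of Theorems A and B}

It remains to derive (ii) and (iii) from \eqref{RH}. We use the following theorem, which is proved in Section 4.

\begin{theorem}\label{real}
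Let $2<q<\infty$ and $N\ge1$. For each dyadic cube $Q$ let $\CH(Q)$ be a linear subspace of $L^1(2Q;\R^n)$. Assume that
\begin{enumerate}
\item[(a)] if $Q\subset R$, the restriction to $2Q$ of an element of $\CH(R)$ belongs to $\CH(Q)$;
\item[(b)] $\av{H}{q,Q}\le N\av{H}{1,2Q}$ for all $H\in\CH(Q)$.
\end{enumerate}
Let $F\in L^2(\R^n;\R^n)$, let $G\ge0$ be measurable, and suppose that for each dyadic cube $Q$ there is $H_Q\in\CH(Q)$ with
\begin{equation}\label{hyp}
\int_{2Q}|F-H_Q|\,dx\le\int_QG\,dx .
\end{equation}
Then, for every measurable function $g$,
\begin{equation}\label{concl}
\int_{\R^n}|F|\,|g|\,dx\le C_nN\int_{\R^n}G\,M_{q'}g\,dx .
\end{equation}
\end{theorem}

The next lemma supplies \eqref{hyp} for $F=Tf$. It does not assume condition (i).

\begin{lemma}\label{approx}
Let $1<s\le2$ and $f\in L^2(\Omega)$. For every cube $Q$ there is a solution $v\in H^1(2Q)$ in $2Q$ such that
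\begin{equation}\label{app}
\av{Tf-\nabla v}{1,2Q}\le C_s\inf_QM_sf .
\end{equation}
\end{lemma}

\begin{proof}
Let $f_1=f\chi_{4Q}$ and $f_2=f-f_1$, and write $Tf_2=\nabla u$ as in \eqref{weak}. Let $w\in H^1_0(2Q\cap\Omega)$ be defined by
\[
\CE(w,\varphi)=\CE(u,\varphi)\quad\text{for all }\varphi\in H^1_0(2Q\cap\Omega),
\]
with $w=0$ if $2Q$ misses $\Omega$. Then $v=u-w$ is a solution in $2Q$, and $Tf-\nabla v=Tf_1+\nabla w$. By (F2),
\[
\av{Tf_1}{1,2Q}\le C_s\av{f}{s,4Q}\le C_s\inf_QM_sf .
\]

To estimate $\nabla w$ we use the formula
\[
\CL^{1/2}w=\frac1{2\sqrt\pi}\int_0^\infty\big(w-e^{-t\CL}w\big)\,\frac{dt}{t^{3/2}},
\]
which holds as an improper integral in $L^2$ by the spectral theorem. Let $x_Q$ be the center of $Q$. Since $w$ vanishes outside $2Q$, (F1) gives, for a.e.\ $x\notin4Q$,
\[
|\CL^{1/2}w(x)|\le C\|w\|_1\int_0^\infty t^{-\frac{n+3}2}e^{-c|x-x_Q|^2/t}\,dt=\frac{C\|w\|_1}{|x-x_Q|^{n+1}} .
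\]
Now take $\varphi=w$, use \eqref{weak}, and sum over the regions $2^{j+1}Q\setminus2^jQ$, $j\ge2$:
\[
\mu\|\nabla w\|_2^2\le\CE(w,w)=(f_2,\CL^{1/2}w)
\le C\|w\|_1\int_{\R^n\setminus4Q}\frac{|f(x)|\,dx}{|x-x_Q|^{n+1}}
\le\frac{C\|w\|_1}{\ell(Q)}\inf_QMf .
\]
By Poincar\'e's inequality in $H^1_0(2Q)$, $\|w\|_1\le C\ell(Q)|Q|^{1/2}\|\nabla w\|_2$. Hence $\av{\nabla w}{2,2Q}\le C\inf_QMf$, and \eqref{app} follows.
\end{proof}

\begin{proposition}\label{suff}
Suppose that \eqref{RH} holds with an exponent $q>2$. Then \eqref{main} holds for all $1<s\le2$. Consequently $T$ is bounded on $L^t(\Omega)$ for $1<t<q$, and on $L^2(\Omega,dx/\omega)$ for $\omega\in A_{2/q'}$, with a norm controlled by the $A_{2/q'}$ bound of $\omega$.
\end{proposition}

\begin{proof}
Let $\CH(Q)$ be the space of gradients of solutions $v\in H^1(2Q)$ in $2Q$. Property (a) is clear, and (b) is \eqref{RH}. By Lemma \ref{approx}, \eqref{hyp} holds with $F=Tf$ and $G=2^nC_sM_sf$. Thus Theorem \ref{real} gives \eqref{main}.

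If $1<t<q$, choose $s\in(1,2]$ with $s<t$. As $t'>q'$, the right side of \eqref{main} is at most
\[
C\|M_sf\|_t\,\|M_{q'}g\|_{t'}\le C\|f\|_t\,\|g\|_{t'} .
\]
If $\omega\in A_{2/q'}$, then $\omega\in A_2$, and so $1/\omega\in A_2$. By (F4), $1/\omega\in A_{2/s}$ for some $s\in(1,2)$. With this $s$, and by (F4) again, the right side of \eqref{main} is at most
\[
C\|M_sf\|_{L^2(dx/\omega)}\,\|M_{q'}g\|_{L^2(\omega\,dx)}\le C\|f\|_{L^2(dx/\omega)}\,\|g\|_{L^2(\omega\,dx)} .
\]
Here $s$ and $C$ are controlled by the $A_{2/q'}$ bound of $\omega$. In both cases we conclude by duality.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
If (i) holds, Lemma \ref{rh} gives \eqref{RH} with some $q>p$. Proposition \ref{suff} then gives (ii) with $\varepsilon=q-p$, and (iii) with $\delta=\frac2p-\frac2q$. Each of (ii) and (iii) implies that $T$ is bounded on $L^p(\Omega)$, the latter by Lemma \ref{extrap}. This in turn implies (i), by Lemma \ref{nec}. So all four statements are equivalent.

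Let $I$ be the set of $t\in(1,\infty)$ for which $T$ is bounded on $L^t(\Omega)$. By the first assertion of Lemma \ref{rh} and Proposition \ref{suff}, $I$ contains $(1,q)$ for some $q>2$. If $p\in I$ and $p>2$, we have just seen that $I$ contains $(1,p+\varepsilon)$ for some $\varepsilon>0$. Hence $I=(1,p_0)$ with $p_0=\sup I>2$.
\end{proof}

\begin{remark}
For the bounds on $L^t$ with $2<t<q$ one may take $s=2$. The implication from (i) to these bounds then uses no information about $T$ beyond \eqref{weak} and its $L^2$ boundedness.
\end{remark}

\section{Proof of Theorem \ref{real}}

In this section $C$ depends only on $n$, and null sets are ignored. By monotone convergence we may assume that $g\ge0$ is bounded, compactly supported and not zero. For $k\in\mathbb Z$ let
\[
O_k=\{M_{q'}g>2^k\}.
\]
These sets are open and decrease with $k$. They are empty for large $k$, and $|O_k|\le C2^{-kq'}\|g\|_{q'}^{q'}$. Outside $O_k$ we have $g\le2^k$.

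Let $\CW_k$ be the family of maximal dyadic cubes $Q$ with $3Q\subset O_k$. It is a partition of $O_k$, and each cube of $\CW_k$ lies in a cube of $\CW_{k-1}$. If $Q\in\CW_k$, then by maximality $7Q$ meets the complement of $O_k$. This has two consequences. First, the distance from any point of $2Q$ to the complement of $O_k$ is comparable to $\ell(Q)$, so that
\begin{equation}\label{overlap}
\sum_{Q\in\CW_k}\chi_{2Q}\le C\chi_{O_k}.
\end{equation}
Second, $\av{g}{q',Q}\le7^n2^k$. H\"older's inequality and (b) therefore give
\begin{equation}\label{key}
\int_Q|H|\,g\,dx\le CN2^k\int_{2Q}|H|\,dx\qquad\text{for }Q\in\CW_k,\ H\in\CH(Q).
\end{equation}

Define
\[
E_k=\sum_{Q\in\CW_k}(F-H_Q)\chi_Q .
\]
The difference $E_{k-1}-E_k$ vanishes outside $O_{k-1}$. Fix $R\in\CW_{k-1}$. On $R\setminus O_k$ the difference equals $F-H_R$. On a cube $Q\in\CW_k$ contained in $R$ it equals $H_Q-H_R$, which belongs to $\CH(Q)$ by (a) and linearity. Hence, by \eqref{key},
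\begin{align*}
\int_R|E_{k-1}-E_k|\,g\,dx
&\le2^k\int_R|F-H_R|\,dx+CN2^k\sum_{\substack{Q\in\CW_k\\ Q\subset R}}\int_{2Q}\big(|F-H_Q|+|F-H_R|\big)\,dx\\
&\le CN2^k\int_RG\,dx .
\end{align*}
In the last step we used \eqref{overlap}, the inclusions $2Q\subset2R$, and \eqref{hyp} for $R$ and for each $Q$. Sum over $R$ and over $k>j$. Since $E_k=0$ for large $k$, and $\sum_k2^k\chi_{O_{k-1}}\le4M_{q'}g$, we obtain
\begin{equation}\label{tele}
\int|E_j|\,g\,dx\le CN\sum_{k>j}2^k\int_{O_{k-1}}G\,dx\le CN\int G\,M_{q'}g\,dx\qquad\text{for all }j\in\mathbb Z.
\end{equation}

Finally, $M_{q'}g$ has a positive lower bound on the support of $g$, so $O_j$ contains this support when $j$ is sufficiently negative. For such $j$, by \eqref{key}, \eqref{hyp} and \eqref{overlap},
\[
\int|F-E_j|\,g\,dx=\sum_{Q\in\CW_j}\int_Q|H_Q|\,g\,dx\le CN2^j\int_{O_j}\big(G+|F|\big)\,dx .
\]
Here $2^j\int_{O_j}G\,dx\le\int G\,M_{q'}g\,dx$. Also $2^j\int_{O_j}|F|\,dx\le2^j|O_j|^{1/2}\|F\|_2$, which tends to $0$ as $j\to-\infty$ because $q'<2$. Together with \eqref{tele}, this proves \eqref{concl}. \qed

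\end{document}
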